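\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\allowdisplaybreaks
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\def\FF{\mathbb{F}}
\def\VV{\mathbb{V}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\ee{\mathsf{e}}
\def\ff{\mathsf{f}}
\def\gt{\mathfrak{g}}
\def\Rc{\check{R}}
\def\MB{\mathcal{B}}
\def\MS{\mathcal{S}}
\def\cb{\bar{c}}
\def\D{\Delta}
\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{A product formula for the Fock $R$-matrix of the quantum toroidal algebra $U_{q,d}(\ddot{gl}_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for the $R$-matrix of $U_{q,d}(\ddot{gl}_n)$ on a tensor product of two Fock modules. It holds for every $n\geq1$, every pair of colours and all non-zero $q$ and $d$. The $R$-matrix is an ordered product, finite in each degree, of explicit operators built from the modes of a second algebra $U_q(\widehat{sl}_2)$. We deduce that the only denominators in the Schur basis are explicit linear factors in the spectral parameter. We also compute the determinant of every block and, for generic parameters, the rank of every residue.
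\end{abstract}

\maketitle

\section{Introduction}
The quantum toroidal algebra $\gt=U_{q,d}(\ddot{gl}_n)$ acts by vertex operators on $n$ families of Fock modules, labelled by a colour $0\leq a<n$ and a spectral parameter \cite{Saito,FHHSY,FJM}. The $R$-matrix on a product of two such modules defines the associated integrable lattice models. It has infinitely many blocks of growing size.

For $n=1$ the coproduct relations reduce to one equation between vertex operators \cite{FHMZ,GdG}. Garbali and de Gier \cite{GdG} rewrote this equation with Macdonald operators and obtained a recursion for the matrix elements. They also suggested that other quantum groups with Fock representations could be treated similarly. Negu\c{t} \cite{Neg} gave power series formulas using the shuffle algebra. The strongest result known to us is that of Garbali and Negu\c{t} \cite{GN}, again for $n=1$. They express $R(u)$ over the field of rational functions in $q$ and $d$ through Macdonald polynomials and the eigenvalues of a Macdonald operator, and they prove that it is rational in $u$ with prescribed simple poles. For $n\geq2$ we know of no closed formula.

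In this paper we solve the coproduct relations for all $n$. The formula is also new for $n=1$. It involves no Macdonald polynomials, and it remains valid at resonances $q_1^r=q_3^s$ and at roots of unity. Our model is the factorisation of the cohomological instanton $R$-matrix into $A_\infty$ $R$-matrices, due to Maulik and Okounkov \cite[\S4.3]{MO} and made explicit by Smirnov \cite{Sm}. Our proof is algebraic and does not use their results.

\subsection{Computation of the Fock $R$-matrix using a dual algebra}
The argument has four steps.
\begin{enumerate}
\item The tensor product carries two currents of $U_q(\widehat{sl}_2)$ at level $n$, with modes $\ee_k$ and $\ff_k$. They commute with the currents of $\gt$ except $E_n$ and $F_n$. This is an instance of the duality of Feigin, Jimbo and Mukhin \cite{FJM}, and we verify directly the part that we need.
\item For an operator built from these modes, the coproduct relations reduce to the single relation for $E_n(z)$.
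\item We construct a chain of currents $T_0,T_1,\dots$ which converges to $\D E_n(z)$. For $n=1$ the current $T_0$ corresponds to the realisation of the deformed Virasoro algebra found by Bershtein and Gonin \cite{BG}, which uses the vertex operators of \cite{JM}.
\item We show that an operator $B_k$ built from $\ee_k,\ff_k$ takes $T_k$ to $T_{k-1}$, and that an operator $W$ inverts the spectral parameter in $T_0$. Up to normalisation these are the dynamical Weyl group operators of $U_q(sl_2)$ \cite{EV}. Dalipi and Felder \cite{DF} showed that one such operator gives the $R$-matrix of $U_q(\widehat{gl}_n)$ on exterior powers.
\end{enumerate}

\subsection{The Fock $R$-matrix of $\gt$}
Let $\Rc(u):\FF_a(u_1)\otimes\FF_b(u_2)\to\FF_b(u_2)\otimes\FF_a(u_1)$ be the intertwiner, with $u=u_2/u_1$. Our main result (Theorem \ref{thm:main}) is
\begin{equation}\label{eq:intro}
\Rc(u)=\cdots B_2(d^{-2n}/u)^{-1}\,B_1(d^{-n}/u)^{-1}\;W(u)\;B_1(d^{-n}u)\,B_2(d^{-2n}u)\cdots .
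\end{equation}
Each factor is a single sum of divided powers:
\[
B_k(y)=\sum_{s\geq0}\frac{(-y/q)^s(q^2;q^2)_s}{(yq^{\mu+2};q^2)_s}\,\ee_k^{(s)}\ff_k^{(s)},
\qquad
W(u)=\sum_{s\geq0}(-q)^s\frac{1-uq^{\mu}}{1-uq^{\mu+2s}}\,\ee_0^{(s+\mu)}\ff_0^{(s)}.
\]
Here $\mu=nk+b-a$ when the factor acts on $\FF_a\otimes\FF_b$, and $W$, for which $k=0$, is written for $a\leq b$. The modes $\ee_k,\ff_k$ do not depend on $d$ or $u$.

Theorem \ref{thm:poles} gives the denominators and the determinant of every block and the ranks of the residues. Theorem \ref{thm:unique} gives uniqueness and the Yang--Baxter equation. We do not determine the exact orders of the poles at those $q,d$ for which poles and zeros of the factors collide. For $n=1$ there are also Fock modules of levels $q_1^{1/2}$ and $q_3^{1/2}$. Two modules of the same level are covered by permuting the $q_i$, and the case of different levels is treated in \cite[Appendix A]{FJM2}.

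\subsection{The first blocks and the six vertex model}
Take $n=1$ and $d=1/t$, which is the setting of \cite{GdG}. On the blocks of degree at most two, of sizes $1$, $2$ and $5$, formula \eqref{eq:intro} reads
\[
\Rc(u)=\Big(1-\frac{(q-q^{-1})t}{u-q^{-3}t}\,\ee_1\ff_1\Big)
\Big(1-\frac{q(1-u)}{1-q^2u}\,\ee_0\ff_0\Big)
\Big(1+\frac{(q-q^{-1})tu}{1-q^3tu}\,\ee_1\ff_1\Big).
\]
In degree one only the middle factor acts. Its eigenvalues are $1$ and $(u-q^2)/(1-q^2u)$, and it gives the six vertex block found in \cite{GdG}. At $t=0$ only $W(u)$ survives, in every degree.

\subsection{Outline}
Sections \ref{sec:algebra} and \ref{sec:Fock} fix the algebra and its Fock modules. In Section \ref{sec:coprod} we introduce the dual currents and reduce the coproduct relations. In Section \ref{sec:R} we prove the product formula and derive its consequences. The longer computations are in the appendices.

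\section{The quantum toroidal algebra $\gt=U_{q,d}(\ddot{gl}_n)$}\label{sec:algebra}
We set
\[
q_1=\frac dq,\qquad q_2=q^2,\qquad q_3=\frac1{qd},\qquad p=q_3^n.
\]
We write $[k]=(q^k-q^{-k})/(q-q^{-1})$, $X^{(k)}=X^k/[k]!$, $(y;t)_k=\prod_{i=0}^{k-1}(1-yt^i)$ and $[X,Y]_t=XY-tYX$. The symbol $\qb{k}{l}$ is the binomial coefficient formed from $[k]!$, and $\delta(z)=\sum_{k\in\ZZ}z^k$.

\subsection{Generators and relations}
The algebra $\gt$ is generated by a central element $C$ and currents $e_i(z)$, $f_i(z)$, $\psi^\pm_i(z)$ with $i\in\ZZ/n$. For $n\geq3$ our conventions are fixed by
\begin{gather*}
(z-q_2w)e_i(z)e_i(w)=(q_2z-w)e_i(w)e_i(z),\\
(z-q_1w)e_i(z)e_{i+1}(w)=d(q_3z-w)e_{i+1}(w)e_i(z),\\
[e_i(z),f_j(w)]=\frac{\delta_{i,j}}{q-q^{-1}}\big(\delta(Cw/z)\psi_i^+(w)-\delta(Cz/w)\psi_i^-(z)\big).
\end{gather*}
The full list of relations, including those for $n=1,2$, is in \cite{FJMM,GdG}. Our proofs use only the explicit operators of Section \ref{sec:Fock}. For $1\leq i\leq n$ we let $E_i(z)$, $F_i(z)$, $K_i^\pm(z)$ denote $e_i$, $f_i$, $\psi_i^\pm$ evaluated at $q_3^{i-1}z$.

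\subsection{The coproduct}
We use the Drinfeld coproduct, as in \cite{GdG}. On two modules with $C=q$ it reads
\begin{equation}\label{eq:cop}
\begin{aligned}
\D E_i(z)&=E_i(z/q)\otimes K_i^+(z/q)+1\otimes E_i(z),&\qquad \D K_i^+(z)&=K_i^+(z)\otimes K_i^+(qz),\\
\D F_i(z)&=F_i(z)\otimes1+K_i^-(z/q)\otimes F_i(z/q),&\D K_i^-(z)&=K_i^-(qz)\otimes K_i^-(z).
\end{aligned}
\end{equation}
Write $\D_{u_1,u_2}$ for its image on Fock modules with spectral parameters $u_1,u_2$. We have to solve
\begin{equation}\label{eq:R}
\Rc(u)\,\D_{u_1,u_2}(g)=\D_{u_2,u_1}(g)\,\Rc(u),\qquad g\in\{E_i(z),F_i(z),K_i^\pm(z)\}.
\end{equation}
If $\tau$ transposes the tensor factors, then $R=\tau\Rc$ satisfies the usual equation $R\D(g)=\D'(g)R$.

\section{The Fock module}\label{sec:Fock}
\subsection{Vertex operators}
Let $\Lambda^{\otimes n}$ be the ring of symmetric functions in $n$ alphabets, with power sums $x_{j,r}$, and put $\xi_{j,r}=r\,\partial/\partial x_{j,r}$. For a formal combination $\alpha=\sum_j\gamma_j(q,d)x_j$ with $\gamma_j\in\ZZ[q^{\pm1},d^{\pm1}]$ we set $\alpha_r=\sum_j\gamma_j(q^r,d^r)x_{j,r}$. We do the same for combinations $\beta$ of the $\xi_j$, and define
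\[
V[\alpha;\beta](z)=\exp\Big(\sum_{r>0}\frac{\alpha_rz^r}{r}\Big)\exp\Big(-\sum_{r>0}\frac{\beta_rz^{-r}}{r}\Big).
\]
For a monomial $t$ in $q,d$ we have $V[\alpha;\beta](tz)=V[t\alpha;t^{-1}\beta](z)$. Let $\langle\xi_i,x_j\rangle=\delta_{i,j}$. If $\langle\beta,\tilde\alpha\rangle=\sum_tn_t\,t$ is the expansion in monomials, then
\begin{equation}\label{eq:ope}
V[\alpha;\beta](z)\,V[\tilde\alpha;\tilde\beta](w)=\prod_t(1-tw/z)^{n_t}\ \no{V[\alpha;\beta](z)V[\tilde\alpha;\tilde\beta](w)}.
\end{equation}

Let $Q_1,\dots,Q_n$ be invertible symbols with $Q_iQ_j=-Q_jQ_i$ for $i\neq j$. The space $\FF$ is the direct sum of the spaces $\Lambda^{\otimes n}Q_1^{m_1}\cdots Q_n^{m_n}$ over $m\in\ZZ^n$. We also regard $m_j$ as an operator, and $\FF_a$ is the subspace where $\sum_jm_j=a$. Products of Schur functions and lattice monomials form the \emph{Schur basis}. Normal ordering moves the $Q_j$ to the left in the order written, and all functions of $m$ to the right.

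\subsection{Fock representation}
Put $x_{n+1}=px_1$, $\xi_{n+1}=p^{-1}\xi_1$, $Q_{n+1}=Q_1$ and $m_{n+1}=m_1$. Define
\[
\alpha_i=x_i-x_{i+1},\qquad\beta_i=\xi_i-q^{-2}\xi_{i+1},\qquad\rho_i=qp^{\delta_{i,n}},\qquad\nu=1-\delta_{n,1}.
\]
The Fock module $\FF_a(u)$ of colour $a$ is $\FF_a$ with $C=q$ and
\begin{equation}\label{eq:Fock}
\begin{aligned}
E_i(z)&=u^{\delta_{i,n}}\,Q_iQ_{i+1}^{-1}\,z^{\nu+m_i}(\rho_iz)^{-m_{i+1}}\,V[\alpha_i;\beta_i](z),\\
F_i(z)&=u^{-\delta_{i,n}}\rho_i\,Q_{i+1}Q_i^{-1}\,z^{\nu-m_i}(\rho_iz)^{m_{i+1}}\,V[-q\alpha_i;-q\beta_i](z),\\
K_i^+(z)&=q^{m_i-m_{i+1}}V[0;(q^{-1}-q)\beta_i](z),\qquad K_i^-(z)=q^{m_{i+1}-m_i}V[(1-q^2)\alpha_i;0](z).
\end{aligned}
\end{equation}
For $n\geq2$ this is the vertex representation \cite{Saito,FJM} in a convenient basis of oscillators. For $n=1$ it is the module of \cite{GdG}, with their oscillators $a_{-r}=q^r(1-q_3^r)x_{1,r}/r$ and $a_r=(1-q_1^r)\xi_{1,r}/r$. In that case we have dropped constant factors in $E_1$ and $F_1$, which do not affect \eqref{eq:R}. Equation \eqref{eq:R} now makes sense for all $q,d\in\CC^*$.

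\subsection{Grading}
Give $x_{j,r}$ the degree $nr$, and give the lattice vector $m$ the degree
\[
\sum_j\Big(\frac n2m_j^2+\Big(j-\frac{n+1}2\Big)m_j\Big).
\]
By the Jacobi triple product, applied to each $m_j$, the character of $\FF$ is $\prod_{k\geq0}(1+yt^{k+1/2})(1+y^{-1}t^{k+1/2})$, where $y$ records $a$. Hence $\FF_a$ has character $t^{a^2/2}/(t;t)_\infty$.

The \emph{block} $\VV^N_{a,b}$ is the subspace of $\FF_a\otimes\FF_b$ of degree $N+(a^2+b^2)/2$. Its dimension $\pi(N)$ is the number of pairs of partitions of total weight $N$. It is zero for $N<0$.

\section{Coproduct using vertex operators}\label{sec:coprod}
Until Section \ref{ssec:poles} the parameters $q,d,u_1,u_2$ are indeterminates. We work on $\VV=\FF\otimes\FF$ and mark operators on the second factor with a prime. We let every $Q_i$ anticommute with every $Q'_j$. This does not affect \eqref{eq:cop}, because the currents \eqref{eq:Fock} are even in the $Q_j$.

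\subsection{The coproduct in the Fock representation}
Set $\zeta_j=q\xi_j+(1-q^2)\xi_j'$ and
\begin{align*}
\Phi_j(z)&=Q_j(z/q)^{m_j}q^{m_j'}V[q^{-1}x_j;\zeta_j](z),&\Phi'_j(z)&=Q'_jz^{m'_j}V[x'_j;\xi'_j](z),\\
\Psi_j(z)&=Q_j^{-1}z^{-m_j}q^{-m_j'}V[-q^{-1}x_j;-q^{-2}\zeta_j](z),&\Psi'_j(z)&=Q_j'^{-1}(qz)^{-m'_j}V[-x'_j;-q^{-2}\xi'_j](z).
\end{align*}
Let $g=-z/q$ for $n\geq2$, and $g=z'-q^{-2}z$ for $n=1$. If $Y(z',z)$ is a series such that the matrix elements of $gY$ are Laurent polynomials, we write $\MS(Y)=(gY)|_{z'=pz}$. From \eqref{eq:cop}, \eqref{eq:ope} and \eqref{eq:Fock} we get
\begin{align}
\D E_i(z)&=-q^{-1}z\big(\Psi_{i+1}(z)\Phi_i(z)+q\,\Psi'_{i+1}(z)\Phi'_i(z)\big),\qquad i<n,\label{eq:Ei}\\
\D E_n(z)&=\MS\big(u_1\Psi_1(z')\Phi_n(z)+q\,u_2\Psi'_1(z')\Phi'_n(z)\big).\label{eq:En}
\end{align}
For $n=1$ the two products in \eqref{eq:En} differ from their normally ordered forms by the factors $1/g$ and $1/(qg)$.

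We call the following operators \emph{diagonal}: the modes of $qx_j+x_j'$ and $q\xi_j+\xi_j'$, the charges $M_j=m_j+m_j'$, and the shifts $P_i=Q_{i+1}Q_i^{-1}Q'_{i+1}Q_i'^{-1}$. The currents $\D K_i^\pm$ are functions of diagonal operators. Moreover
\begin{equation}\label{eq:FE}
\D F_i(z)=\frac{\rho_i\,P_i}{(u_1u_2)^{\delta_{i,n}}}\,V[-q\alpha_i-\alpha_i';0](z)\ \D E_i(z)\ V[0;-q\beta_i-\beta_i'](z)\,z^{-M_i}(\rho_iz)^{M_{i+1}}.
\end{equation}
Indeed, inserting \eqref{eq:Fock} shows that the first and second terms of $\D E_i$ in \eqref{eq:cop} produce the second and first terms of $\D F_i$, respectively.

\subsection{The dual currents}
Put $c_j=q^{-1}x_j-x_j'$, $\cb_j=q^{-1}\xi_j-\xi_j'$, $h_j=m_j-m_j'$ and $h=\sum_jh_j$.
\begin{defn}
For $1\leq j\leq n$ let
\begin{align*}
X_j^+(w)&=Q_jQ_j'^{-1}\,w^{1+h_j}q^{h_1+\dots+h_{j-1}}\,V\Big[c_j;\ \cb_j+(1-q^2)\sum_{l<j}\cb_l\Big](w),\\
X_j^-(w)&=Q_j'Q_j^{-1}\,w^{1-h_j}q^{-h_{j+1}-\dots-h_n}\,V\Big[-qc_j-(q-q^{-1})\sum_{l>j}q^{2(l-j)}c_l;\ -q\cb_j\Big](w),
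\end{align*}
and $\tilde X_j^-(w)=X_j^-(q^{2j-n-1}w)$. The modes $\ee_k$ and $\ff_k$ are defined by
\[
X^+(w)=\sum_jX_j^+(w)=\sum_{k\in\ZZ}\ee_kw^k,\qquad X^-(w)=\sum_j\tilde X_j^-(w)=\sum_{k\in\ZZ}\ff_kw^{-k}.
\]
\end{defn}
The mode $\ee_k$ raises the degree by $nk$ and raises $h$ by $2$. The mode $\ff_k$ lowers them by the same amounts. With $\mu=nk+b-a$ this means
\begin{equation}\label{eq:deg}
\ff_k^s:\VV^N_{a,b}\to\VV^{N-s(s+\mu)}_{a-s,b+s},\qquad\ee_k^s:\VV^N_{a,b}\to\VV^{N-s(s-\mu)}_{a+s,b-s}.
\end{equation}
In particular both are locally nilpotent.

\begin{prop}\label{prop:dual}
The following hold for all $k\in\ZZ$.
\begin{enumerate}
\item[(a)] The modes $\ee_k,\ff_k$ commute with the diagonal operators, and $[\ee_k,\ff_k]=[h-nk]$.
\item[(b)] The mode $\ee_k$ commutes with $\D E_i(z)$ for $i<n$.
\item[(c)] We have $[\Phi_n(z),\ee_k]=[\Psi_1(z),\ff_k]=0$ and
\[
z[\Phi_n(z),\ff_k]_q=q^{n+2}[\Phi_n(z),\ff_{k+1}]_{q^{-1}},\qquad[\Psi_1(z),\ee_k]_q=z[\Psi_1(z),\ee_{k+1}]_{q^{-1}}.
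\]
\end{enumerate}
Furthermore:
\begin{enumerate}
\item[(d)] If $\Pi$ is the projector onto a block, then for all large $k$
\[
[\Phi_n(z),\ff_k]_q\,\Pi=-q^{1-nk}z^k\,\Phi_n'(z)\,\Pi,\qquad\Pi\,[\Psi_1(z),\ee_k]_q=qz^{-k}\,\Pi\,\Psi_1'(z).
\]
\end{enumerate}
\end{prop}
We prove this in Appendix \ref{app:dual}. By (a) and \eqref{eq:deg}, for each $k$ the space $\VV$ is a direct sum of finite dimensional $U_q(sl_2)$-modules, with generators $\ee_k,\ff_k$ and weight $h-nk$.

\subsection{Reduction to one equation}
\begin{prop}\label{prop:red}
Suppose that on each block an operator $Z$ is given by a polynomial in the $\ee_k$ and $\ff_k$, and that these polynomials are truncations of one locally finite series with coefficients depending on $h$. If $Z$ satisfies \eqref{eq:R} for $g=E_n(z)$, then it satisfies \eqref{eq:R} for all $g$.
\end{prop}
\begin{proof}
Let $Y$ be a mode of $\D E_i(z)$ with $i<n$. It commutes with $h$ and $\ee_k$. If $v$ is a lowest weight vector of weight $-\ell$, then $Yv$ has weight $-\ell$ and is killed by $\ee_k^{\ell+1}$, so it is again a lowest weight vector. Therefore $Y$ commutes with $\ff_k$, and hence with $Z$. As $Y$ does not depend on $u_1,u_2$, this gives \eqref{eq:R} for $E_i$.

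By Proposition \ref{prop:dual}(a), $Z$ commutes with the diagonal operators. This gives \eqref{eq:R} for $K_i^\pm$. The relations for the $F_i$ follow from \eqref{eq:FE}, whose prefactor is symmetric in $u_1,u_2$.
\end{proof}

\section{The $R$-matrix and $U_q(sl_2)$}\label{sec:R}
\subsection{The factors}
Let $M$ be a direct sum of finite dimensional $U_q(sl_2)$-modules, with $[\ee,\ff]=[H]$ for an integer weight operator $H$. Let $M_\ell$ be the space of lowest weight vectors of weight $-\ell$. For $v\in M_\ell$ and $i+j=\ell$ put $v_{i,j}=\ee^{(i)}v$, and put $v_{i,j}=0$ if an index is negative. Then $v_{i,j}$ has weight $i-j$, and
\begin{equation}\label{eq:sl2}
\ee\,v_{i,j}=[i+1]\,v_{i+1,j-1},\qquad\ff\,v_{i,j}=[j+1]\,v_{i-1,j+1}.
\end{equation}

\begin{defn}
With $\mu=|i-j|$, define
\begin{equation}\label{eq:BW}
B(y)v_{i,j}=\prod_{s=1}^{\min(i,j)}\frac{1-yq^{-\mu-2s}}{1-yq^{\mu+2s}}\ v_{i,j},\qquad
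W(y)v_{i,j}=\prod_{s=1}^{\min(i,j)}\frac{y-q^{\mu+2s}}{1-yq^{\mu+2s}}\ v_{j,i}.
\end{equation}
\end{defn}
Note that $W(1/y)W(y)=1$.

\begin{lem}\label{lem:series}
On vectors of weight $-\mu\leq0$ we have
\begin{equation}\label{eq:series}
B(y)=\sum_{s\geq0}\frac{(-y/q)^s(q^2;q^2)_s}{(yq^{\mu+2};q^2)_s}\,\ee^{(s)}\ff^{(s)},\qquad
W(y)=\sum_{s\geq0}(-q)^s\frac{1-yq^\mu}{1-yq^{\mu+2s}}\,\ee^{(s+\mu)}\ff^{(s)}.
\end{equation}
On weight $\mu$ the same formulas hold with $\ee$ and $\ff$ exchanged. Replacing $q$ by $q^{-1}$ in the coefficients of the first sum gives $B(y)^{-1}$.
\end{lem}
\begin{proof}
Let $j=i+\mu$. By \eqref{eq:sl2}, $\ee^{(s)}\ff^{(s)}$ acts on $v_{i,j}$ by
\[
\qb is\qb{j+s}s=(-q^{1-\mu})^s\,\frac{(q^{-2i};q^2)_s(q^{2j+2};q^2)_s}{(q^2;q^2)_s^2}.
\]
The $q$-Chu--Vandermonde identity \cite[(II.7)]{GR} states that
\[
\sum_s\frac{(t^{-i};t)_s(\beta;t)_s}{(t;t)_s(\gamma;t)_s}\Big(\frac{\gamma t^i}{\beta}\Big)^s=\frac{(\gamma/\beta;t)_i}{(\gamma;t)_i}.
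\]
With $t=q^2$, $\beta=q^{2j+2}$ and $\gamma=yq^{\mu+2}$ it gives the formula for $B$.

Next divide the product in the definition of $W$ by $1-yq^\mu$ and expand in partial fractions. The coefficient of $1/(1-yq^{\mu+2s})$, for $0\leq s\leq i$, is $(-q)^s[j+s]!/([s]!\,[i-s]!\,[s+\mu]!)$. This proves the formula for $W$, since $\ee^{(s+\mu)}\ff^{(s)}v_{i,j}=\qb{j+s}s\qb j{s+\mu}v_{j,i}$.

The last two claims follow from the symmetries $i\leftrightarrow j$ and $q\leftrightarrow q^{-1}$ of \eqref{eq:sl2}.
\end{proof}

The next lemma is the key step. We prove it in Appendix \ref{app:key}.

\begin{lem}\label{lem:key}
Let $\Phi$ and $\Psi$ be operators on $M$ of weights $1$ and $-1$, with $[\Phi,\ee]=[\Psi,\ff]=0$. Put
\[
A=\Psi\Phi,\qquad D^\pm=q^{\mp1}[\Psi,\ee]_{q^{\pm1}}[\Phi,\ff]_{q^{\pm1}}.
\]
Then
\begin{gather}
B(y)(A-yD^+)=(A-yD^-)B(y),\qquad W(y)(A-yD^+)=(yA-D^+)W(y),\label{eq:key}\\
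D^\pm=q^{\mp1}A\ee\ff+q^{\pm1}\ee\ff A-\ee A\ff-\ff A\ee-A[H+1].\label{eq:DA}
\end{gather}
\end{lem}

\subsection{The product formula}
Let $B_k(y)$ be the operator $B(y)$ for $\ee_k,\ff_k$, and let $W(y)$ now refer to $\ee_0,\ff_0$. Fix colours $0\leq a,b<n$. For $k\geq1$ the weight of $\FF_a\otimes\FF_b$ is $-\mu$, where $\mu=nk+b-a\geq k$. By \eqref{eq:deg} and \eqref{eq:series}, $B_k$ is the identity on $\VV_{a,b}^N$ when $k\geq N$. Hence the product
\[
\MB(u)=B_1(d^{-n}u)\,B_2(d^{-2n}u)\,B_3(d^{-3n}u)\cdots
\]
is finite on every block.

\begin{thm}\label{thm:main}
For all $n\geq1$ and $0\leq a,b<n$ the operator
\begin{equation}\label{eq:main}
\Rc(u)=\MB(1/u)^{-1}\,W(u)\,\MB(u),\qquad u=u_2/u_1,
\end{equation}
maps $\VV^N_{a,b}$ to $\VV^N_{b,a}$ and solves \eqref{eq:R}. It satisfies $\Rc(1/u)\Rc(u)=1$. On the one dimensional block $N=0$ it is independent of $u$, and it equals $1$ there if $a=b$.
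\end{thm}
\begin{proof}
The statements about blocks and inversion follow from \eqref{eq:deg}, \eqref{eq:series} and $W(1/u)W(u)=1$. By Proposition \ref{prop:red} it remains to treat $E_n(z)$.

By Proposition \ref{prop:dual}(c), Lemma \ref{lem:key} applies to $\ee_k,\ff_k$ and any modes of $\Phi_n(z)$ and $\Psi_1(z')$. So \eqref{eq:key} and \eqref{eq:DA} hold for the series
\[
A=\Psi_1(z')\Phi_n(z),\qquad D_k^\pm=q^{\mp1}[\Psi_1(z'),\ee_k]_{q^{\pm1}}[\Phi_n(z),\ff_k]_{q^{\pm1}}.
\]
The series $gA$ has Laurent polynomial matrix elements. By \eqref{eq:DA} so does $gD_k^\pm$, and we may apply $\MS$.

Proposition \ref{prop:dual}(c) also gives $D_k^+=q^n(z'/z)D_{k+1}^-$. Since $q^np=d^{-n}$, we can define, with $y_k=d^{-nk}u$,
\[
T_k(u):=\MS(A-y_kD_k^+)=\MS(A-y_{k+1}D_{k+1}^-).
\]
Now \eqref{eq:key} reads
\begin{equation}\label{eq:chain}
B_k(y_k)\,T_k(u)=T_{k-1}(u)\,B_k(y_k),\qquad W(u)\,T_0(u)=u\,T_0(1/u)\,W(u).
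\end{equation}

Fix two blocks of $\FF_a\otimes\FF_b$. By Proposition \ref{prop:dual}(d), for large $k$ the matrix elements of $D_k^+$ between these blocks equal those of $-q(q^nz'/z)^{-k}\Psi_1'(z')\Phi_n'(z)$. By \eqref{eq:En}, the matrix elements of $T_k(u)$ between them then equal those of $u_1^{-1}\D_{u_1,u_2}E_n(z)$. Iterating the first relation in \eqref{eq:chain} therefore gives
\[
\MB(u)\,\D_{u_1,u_2}E_n(z)=u_1T_0(u)\,\MB(u).
\]
In the same way, on $\FF_b\otimes\FF_a$,
\[
\MB(1/u)\,\D_{u_2,u_1}E_n(z)=u_2T_0(1/u)\,\MB(1/u).
\]
These two identities and the second relation in \eqref{eq:chain} give \eqref{eq:R} for $E_n(z)$.
\end{proof}

\subsection{Poles and special values of the parameters}\label{ssec:poles}
To specialise $q$ we need the following lemma, which is proved in Appendix \ref{app:int}.

\begin{lem}\label{lem:int}
The matrix elements of $\ee_k^{(s)}$ and $\ff_k^{(s)}$ in the Schur basis lie in $\ZZ[q^{\pm1}]$.
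\end{lem}

Introduce
\[
u_{r,s}=d^{a-b}q_1^rq_3^s,\qquad I_N=\{(r,s):\ r,s\geq1,\ rs\leq N,\ r-s\equiv b-a\ (\mathrm{mod}\ n)\}.
\]

\begin{thm}\label{thm:poles}
Consider $\Rc(u)$ on $\VV^N_{a,b}$ in the Schur basis.
\begin{enumerate}
\item[(i)] The entries of $\prod_{(r,s)\in I_N}(1-u/u_{r,s})\,\Rc(u)$ lie in $\ZZ[q^{\pm1},d^{\pm1},u]$. Consequently Theorem \ref{thm:main} holds for all $q,d\in\CC^*$.
\item[(ii)] There is a unit $\gamma_N$ of $\ZZ[q^{\pm1},d^{\pm1}]$ such that
\[
\det\Rc(u)=\gamma_N\prod_{(r,s)\in I_N}\Big(\frac{1-u/u_{-s,-r}}{1-u/u_{r,s}}\Big)^{\pi(N-rs)}.
\]
\item[(iii)] If $q_1^rq_3^s\neq1$ for all $r,s\geq1$, then the poles are exactly the $u_{r,s}$ with $(r,s)\in I_N$. If $q$ and $d$ are multiplicatively independent, then these poles are simple and the residue at $u_{r,s}$ has rank $\pi(N-rs)$.
\end{enumerate}
\end{thm}
\begin{proof}
Each factor of \eqref{eq:main} acts on a weight space $\pm\mu$ of its own $U_q(sl_2)$. The $s$-th ratio in \eqref{eq:BW} occurs on the span of the $v_{i,j}$ with $\min(i,j)\geq s$. The dimension of this span equals that of the weight space $\pm(\mu+2s)$, which is $\pi(N-s(s+\mu))$ by \eqref{eq:deg}. For the same reason, the $s$-th term of \eqref{eq:series} vanishes unless $s(s+\mu)\leq N$. Using $q^{-2}=q_1q_3$ we locate the pole and the zero of the $s$-th ratio:
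\[
\begin{array}{l|c|c|c}
\text{factor}&\mu&\text{pole}&\text{zero}\\\hline
B_k(d^{-nk}u),\ \text{or }W(u)\text{ with }k=0,\ a\leq b&nk+b-a&u_{s+\mu,s}&u_{-s,-s-\mu}\\
B_k(d^{-nk}/u)^{-1},\ \text{or }W(u)\text{ with }k=0,\ a>b&nk+a-b&u_{s,s+\mu}&u_{-s-\mu,-s}
\end{array}
\]
Every element of $I_N$ occurs exactly once as the label of a pole.

Together with Lemmas \ref{lem:series} and \ref{lem:int}, this proves the first claim of (i). The currents \eqref{eq:Fock} have Laurent polynomial entries in the Schur basis, so \eqref{eq:R} can be specialised.

Multiplying the determinants of the factors gives (ii) with $\gamma_N=\det\Rc(0)$. By \eqref{eq:series}, both $\Rc(0)$ and its inverse, which is $\Rc(\infty)$ on $\VV^N_{b,a}$, have entries in $\ZZ[q^{\pm1},d^{\pm1}]$. So $\gamma_N$ is a unit.

Under the first hypothesis of (iii), no zero in (ii) cancels a pole. Under the second, all zeros and poles are distinct. At $u_{r,s}$ exactly one factor is then singular, with a simple pole and a residue of rank $\pi(N-rs)$, and all other factors are regular and invertible.
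\end{proof}

For $n=1$ and generic parameters, the location and simplicity of the poles recover \cite[Theorem 1]{GN}. The cohomological analogue of (ii) for $n=1$ is discussed in \cite[\S14.3.3]{MO}.

\subsection{Uniqueness and the Yang--Baxter equation}
\begin{thm}\label{thm:unique}
Suppose that $q_1$ and $q_3$ are not roots of unity. Then every solution of \eqref{eq:R} over $\CC((u^{-1}))$ which maps each $\VV^N_{a,b}$ to $\VV^N_{b,a}$ is a scalar multiple of \eqref{eq:main}. Moreover, for all $q,d\in\CC^*$ and any three colours,
\[
\Rc_{1,2}(u_3/u_2)\Rc_{2,3}(u_3/u_1)\Rc_{1,2}(u_2/u_1)=\Rc_{2,3}(u_2/u_1)\Rc_{1,2}(u_3/u_1)\Rc_{2,3}(u_3/u_2).
\]
\end{thm}
We prove this in Appendix \ref{app:unique}. The matrix $R(u)$ of \cite{GdG} preserves degrees and fixes the vacuum, so we obtain the following.

\begin{cor}
For $n=1$ and $d=1/t$, the $R$-matrix determined by the recursion of \cite{GdG} is $\tau\,\MB(1/u)^{-1}W(u)\MB(u)$.
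\end{cor}

\appendix
\section{Proof of Proposition \ref{prop:dual}}\label{app:dual}
The \emph{contraction} of a product is the scalar by which it differs from the normally ordered product. It is expanded in negative powers of the variable of the left factor. We compute contractions from \eqref{eq:ope}, the rule $z^{m_j}Q_j=Q_jz^{m_j+1}$, and
\begin{gather*}
\langle\cb_j,c_j\rangle=1+q^{-2},\qquad\langle\zeta_j,c_j\rangle=q^2,\qquad\langle\cb_j,q^{-1}x_j\rangle=q^{-2},\\
\langle\xi'_j,c_j\rangle=\langle\cb_j,x'_j\rangle=-1,\qquad\zeta_j=\xi_j'+q^2\cb_j.
\end{gather*}
Note that $Q_jQ_j'^{-1}$ anticommutes with $Q_j$ and $Q_j'$, and commutes with $Q_l$ and $Q_l'$ for $l\neq j$.

\subsection{Part (a)}
We have $\langle q\xi_j+\xi_j',c_l\rangle=\langle\cb_l,qx_j+x_j'\rangle=0$. The shifts $P_i$ commute with $h_j$ and $Q_jQ_j'^{-1}$, and the $X_j^\pm$ preserve all $M_l$. This proves the first claim.

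For $j<l$ the products $X_j^+X_l^-$ and $X_l^-X_j^+$ have contraction $1$. For $j>l$ both have contraction $q^{-2}$. This factor comes from the zero modes, and the oscillators contribute nothing because
\[
(1-q^{-2})q^{2(j-l)}+(1-q^2)\Big(1+(1-q^{-2})\sum_{t=1}^{j-l-1}q^{2t}\Big)=0.
\]
For $j=l$ both orders give $1/((w-qw')(w-q^{-1}w'))$, with opposite expansions. Taking residues and rescaling $w'$, we find
\[
[X_j^+(w),\tilde X_j^-(w')]=\frac{\delta(q^{2j-n}w'/w)\,G_j(w)-\delta(q^{2j-2-n}w'/w)\,G_{j-1}(w)}{q-q^{-1}},
\]
where
\[
G_j(w)=q^{h_1+\dots+h_j-h_{j+1}-\dots-h_n}\,V\Big[(1-q^2)\sum_{l>j}q^{2(l-j-1)}c_l;\ (1-q^2)\sum_{l\leq j}\cb_l\Big](w).
\]
The sum over $j$ telescopes. The series $G_n$ and $G_0$ are one-sided in $w$, with constant terms $q^h$ and $q^{-h}$. Hence the coefficient of $w^kw'^{-k}$ is $[h-nk]$.

\subsection{Part (b)}
The table lists contractions relative to $\no{Y(z)X_j^+(w)}$, so signs from reordering the $Q$'s are included. In all other cases the contraction is $1$.
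\[
\renewcommand{\arraystretch}{2}
\begin{array}{c|c|c|c}
Y&Y(z)X_i^+(w)&X_i^+(w)Y(z)&X_j^+(w)Y(z),\ j>i\\\hline
\Phi_i&q^{-2}z-w&q^{-2}z-w&q\,\dfrac{w-q^{-2}z}{w-z}\\
\Psi_i&\dfrac q{z-w}&\dfrac{-1}{w-q^{-2}z}&q^{-1}\dfrac{w-z}{w-q^{-2}z}\\
\Phi'_i&\dfrac1{z-w}&\dfrac{-1}{w-z}&q^{-1}\dfrac{w-q^2z}{w-z}\\
\Psi'_i&qz-q^{-1}w&z-w&q\,\dfrac{w-z}{w-q^2z}
\end{array}
\]
Multiplying entries, we see that $\Psi_{i+1}\Phi_i$ commutes with $X_j^+$ unless $j=i+1$, and that $\Psi'_{i+1}\Phi'_i$ commutes with $X_j^+$ unless $j=i$. The remaining terms give
\[
[\Psi_{i+1}\Phi_i+q\Psi'_{i+1}\Phi'_i,X^+(w)]=qz^{-1}\delta(w/z)\big(\no{\Psi_{i+1}\Phi_iX^+_{i+1}}+\no{\Psi'_{i+1}\Phi'_iX_i^+}\big),
\]
where all omitted arguments equal $z$. The two normally ordered products are $-1$ and $+1$ times
\[
Q_iQ_{i+1}'^{-1}z^{1+m_i}(qz)^{-m'_{i+1}}q^{h_1+\dots+h_{i-1}}\,V\Big[q^{-1}x_i-x'_{i+1};\ \xi'_i-q^{-2}\xi'_{i+1}+\cb_i+(1-q^2)\sum_{l<i}\cb_l\Big](z).
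\]
They cancel, and (b) follows from \eqref{eq:Ei}.

\subsection{Part (c)}
For each $j$ separately, the table gives $[\Phi_n,X_j^+]=0$ and
\[
(z-w)\Psi_1(z)X_j^+(w)=(q^{-1}z-qw)X_j^+(w)\Psi_1(z).
\]
The contraction of $\Psi_1(z)$ with $X_j^-(w)$ is the same in both orders. It equals $q^{-1}z-w$ for $j=1$ and $1$ for $j>1$. Hence $[\Psi_1,X^-]=0$. Relative to $\no{\Phi_n(z)\tilde X_j^-(w)}$ the contractions are
\begin{equation}\label{eq:tab2}
\renewcommand{\arraystretch}{2}
\begin{array}{c|c|c}
&\Phi_n(z)\tilde X_j^-(w)&\tilde X_j^-(w)\Phi_n(z)\\\hline
j<n&\dfrac{z-q^nw}{z-q^{n+2}w}&q^{-1}\\
j=n&\dfrac{q^2}{z-q^{n+2}w}&\dfrac{-q}{q^nw-z}
\end{array}
\end{equation}
Therefore $(z-q^{n+2}w)\Phi_n(z)X^-(w)=q(z-q^nw)X^-(w)\Phi_n(z)$. Taking coefficients of $w$ in the two exchange relations gives (c).

\subsection{Part (d)}
For large $k$ we have $\ff_k\Pi=0$ and $\Pi\ee_k=0$. The powers of $w$ in $\no{\Phi_n(z)\tilde X_j^-(w)}\,\Pi$ are bounded below. By \eqref{eq:tab2}, for large $k$ only $j=n$ contributes to $\ff_k\Phi_n(z)\Pi$. Summing the geometric series evaluates that term at $w=q^{-n}z$:
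\[
\ff_k\Phi_n(z)\Pi=-q^{1-nk}z^{k-1}\,\no{\Phi_n(z)X_n^-(z/q)}\,\Pi.
\]
Likewise the powers of $w$ in $\Pi\,\no{\Psi_1(z)X_j^+(w)}$ are bounded above, and only $j=1$ contributes:
\[
\Pi\Psi_1(z)\ee_k=qz^{-k-1}\,\Pi\,\no{\Psi_1(z)X_1^+(z)}.
\]
Finally, the definitions and $\zeta_j=\xi'_j+q^2\cb_j$ give
\[
\no{\Phi_n(z)X_n^-(z/q)}=-q^{-1}z\,\Phi'_n(z),\qquad\no{\Psi_1(z)X_1^+(z)}=z\,\Psi_1'(z).
\]
This proves (d).

\section{Proof of Lemma \ref{lem:key}}\label{app:key}
To obtain \eqref{eq:DA}, expand $D^\pm$ and use $\Psi\ee\ff\Phi=\ff A\ee+A[H+1]$.

Let $v\in M_\ell$. The vector $\Phi v$ has weight $1-\ell$ and is killed by $\ee^{\ell+1}$. Hence $\Phi v=\ee\,\phi_+v+\phi_-v$ for linear maps $\phi_\pm:M_\ell\to M_{\ell\pm1}$. The same argument, applied to $\Psi v_{\ell,0}$ and $\ff$, gives maps $\psi_\pm:M_\ell\to M_{\ell\pm1}$. Applying $\ee^{(i)}$ and $\ff^{(j)}$ respectively, we get
\[
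\Phi v_{i,j}=[i+1](\phi_+v)_{i+1,j}+(\phi_-v)_{i,j-1},\qquad\Psi v_{i,j}=[j+1](\psi_+v)_{i,j+1}+(\psi_-v)_{i-1,j}.
\]
For $\epsilon=\pm1$, formula \eqref{eq:sl2} and the identity $[k+1]-q^\epsilon[k]=q^{-\epsilon k}$ give
\begin{align*}
[\Phi,\ff]_{q^\epsilon}v_{i,j}&=-q^{\epsilon(i+1)}[j+1](\phi_+v)_{i,j+1}+q^{-\epsilon j}(\phi_-v)_{i-1,j},\\
[\Psi,\ee]_{q^\epsilon}v_{i,j}&=-q^{\epsilon(j+1)}[i+1](\psi_+v)_{i+1,j}+q^{-\epsilon i}(\psi_-v)_{i,j-1}.
\end{align*}
Composing these, we find the following coefficients in $Av_{i,j}$ and $D^\epsilon v_{i,j}$:
\[
\begin{array}{c|c|c|c|c}
&(\psi_+\phi_+v)_{i+1,j+1}&(\psi_-\phi_+v)_{i,j}&(\psi_+\phi_-v)_{i,j}&(\psi_-\phi_-v)_{i-1,j-1}\\\hline
A&[i+1][j+1]&[i+1]&[j]&1\\
D^\epsilon&q^{\epsilon(\ell+2)}[i+1][j+1]&-[j+1]&-[i]&q^{-\epsilon\ell}
\end{array}
\]
For fixed $|i-j|$ denote the two products in \eqref{eq:BW} by $B_{(\ell)}$ and $W_{(\ell)}$. They satisfy
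\[
\frac{B_{(\ell+2)}}{B_{(\ell)}}=\frac{1-yq^{-\ell-2}}{1-yq^{\ell+2}},\qquad\frac{W_{(\ell+2)}}{W_{(\ell)}}=\frac{y-q^{\ell+2}}{1-yq^{\ell+2}}.
\]
We check \eqref{eq:key} column by column. The last column is present only when $i,j\geq1$.

For $B$, the middle columns do not depend on $\epsilon$. The outer columns require
\[
B_{(\ell+2)}(1-yq^{\ell+2})=B_{(\ell)}(1-yq^{-\ell-2}),\qquad B_{(\ell-2)}(1-yq^{-\ell})=B_{(\ell)}(1-yq^\ell).
\]
For $W$, the middle coefficients of $A-yD^+$ are $[i+1]+y[j+1]$ and $[j]+y[i]$. These are the coefficients of $yA-D^+$ with $i$ and $j$ exchanged, as required. The outer columns require
\[
W_{(\ell+2)}(1-yq^{\ell+2})=W_{(\ell)}(y-q^{\ell+2}),\qquad W_{(\ell-2)}(1-yq^{-\ell})=W_{(\ell)}(y-q^{-\ell}).
\]
All four identities follow from the ratios above.

\section{Proof of Lemma \ref{lem:int}}\label{app:int}
The modes of $V[\alpha;\beta]$ are built from multiplication and skewing by complete and elementary symmetric functions. So $\ee_k$ and $\ff_k$ have entries in $\ZZ[q^{\pm1}]$. Since $[s]!$ is monic up to a power of $q$, it is enough to prove divisibility by $[s]!$ in $\mathbb Q[q^{\pm1}]$.

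Let $(X_j,t,\kappa)$ be $(X_j^+,q^2,1)$ or $(\tilde X_j^-,q^{-2},q^2)$. The contraction of $X_j(w)X_l(w')$ is
\[
\kappa\,\frac{tw-w'}{w-tw'}\quad(j>l),\qquad\kappa\quad(j<l),\qquad\kappa_j(w-w')(tw-w')\quad(j=l),
\]
where $\kappa_j$ is a power of $q$.

Fix $j_1\geq\dots\geq j_s$ and attach the variable $w_i$ to $X_{j_i}$. For $i<l$ put $\omega_{il}=\kappa/(w_i-tw_l)$ if $j_i>j_l$, expanded in $w_l/w_i$, and put $\omega_{il}=\kappa_{j_i}(w_i-w_l)$ if $j_i=j_l$. The pair $i<l$ contributes $\omega_{il}(tw_i-w_l)$ when it appears in this order, and $-\omega_{il}(tw_l-w_i)$ in the opposite order. The normally ordered product does not depend on the order. Hence the sum of the contractions over all $s!$ orders is $\prod_{i<l}\omega_{il}$ times
\[
\sum_{\sigma\in S_s}\mathrm{sgn}(\sigma)\prod_{i<l}(tw_{\sigma(i)}-w_{\sigma(l)})=\frac{(t;t)_s}{(1-t)^s}\prod_{i<l}(w_i-w_l),
\]
where we used \cite[III (1.4)]{Mac}. The scalar factor on the right is $[s]!$ times a power of $q$.

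The $s$-th power of a mode is a $\mathbb Q$-linear combination, over the sequences $j_1\geq\dots\geq j_s$, of coefficients of $(w_1\cdots w_s)^{\pm k}$ in these sums. It is therefore divisible by $[s]!$.

\section{Proof of Theorem \ref{thm:unique}}\label{app:unique}
Call a finite linear combination of matrix elements a \emph{functional}. We assume first that $q_1$ and $q_3$ are not roots of unity.

\subsection{One Fock module}
We claim that a functional $\varphi$ on the operators of $\FF_a$ which kills all words in the modes of the $E_i$ is zero.

Such a $\varphi$ kills all normally ordered products of the $E_i$, since contractions are non-zero scalar series. Take $L+k_i$ currents $E_i(z_{i,t})$ for each $i$, and put $y_i=\prod_tz_{i,t}$ and $y_{i,r}=\sum_tz_{i,t}^r$. On the lattice sector $m$, the normally ordered product is a non-zero constant times
\[
\prod_i(Q_iQ_{i+1}^{-1})^{k_i}\,y_i^{\nu+m_i-m_{i+1}}\,\exp\Big(\sum_{i,r}\frac{y_{i,r}(\alpha_i)_r}r\Big)\exp\Big(-\sum_{i,r}\frac{y_{i,-r}(\beta_i)_r}r\Big).
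\]
The value of $\varphi$ involves the $y_{i,\pm r}$ only for $r$ below a bound independent of $L$. For large $L$ these and the $y_i$ are algebraically independent. The monomials in the $y_i$ separate the sectors, and the $k_i$ produce any shift between sectors. So $\varphi$ kills every lattice matrix unit multiplied by a normally ordered monomial in the $(\alpha_i)_r$ and $(\beta_i)_r$.

Since $q_3^{nr}\neq1$ and $q_1^{nr}\neq1$, these modes span the same spaces as the $x_{j,r}$ and $\xi_{j,r}$. Normally ordered monomials in the latter act triangularly with non-zero leading terms, so $\varphi=0$. The same proof applies to the $F_i$.

\subsection{Uniqueness}
Put $u_1=1$ and $u_2=v^n$, and conjugate by $v^{-\sum_jjm_j'}$. The second term of each $\D E_i$ then carries a factor $v$, and the second term of each $\D F_i$ carries $v^{-1}$. As $v\to\infty$ we get $v^{-1}\D E_i\to1\otimes E_i$ and $\D F_i\to F_i\otimes1$.

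Let $\Pi$ project onto the blocks with $N\leq N_0$. By the claim, the operators $\Pi Y\Pi$, with $Y$ a word in these limits, span all endomorphisms of the image of $\Pi$. Spanning is the non-vanishing of a minor, so it also holds over $\CC(v)$ for words in $\D E_i$ and $\D F_i$.

If $Z$ is another solution, then $\Rc^{-1}Z$ commutes with $\Pi$ and with all these words. It is therefore scalar on the image of $\Pi$, for every $N_0$.

\subsection{The Yang--Baxter equation}
Let $Z$ be the ratio of the two sides. It preserves degrees and, by coassociativity, commutes with the iterated coproduct. By Proposition \ref{prop:dual}(a) it also commutes with the diagonal operators of the triple product. These are the modes of $q^2x_j+qx_j'+x_j''$ and $q^2\xi_j+q\xi'_j+\xi''_j$, the projectors onto fixed total charges $m_j+m'_j+m''_j$, and the simultaneous lattice shifts.

Take $(u_1,u_2,u_3)=(1,v^n,v^{2n})$, conjugate by $v^{-\sum_jj(m'_j+2m''_j)}$, and let $v\to\infty$. After rescaling, the currents tend to $F_i\otimes1\otimes1$ and $1\otimes1\otimes E_i$, and the diagonal operators are unchanged.

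By the claim, a functional which kills all words in these operators kills every $Y(Y_1\otimes1\otimes Y_3)Y'$. Here $Y,Y'$ are words in the diagonal operators and $Y_1,Y_3$ are arbitrary. Such products span all normally ordered monomials multiplied by lattice matrix units on the three factors. Hence the functional is zero.

The spanning argument now shows that $Z$ is scalar for indeterminate $u_1,u_2,u_3$. On the lowest block both sides equal the same product of three constants, so $Z=1$. By Theorem \ref{thm:poles}(i) the identity extends to all $q,d\in\CC^*$.

\end{document}
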